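# A short proof of the Li–Wei theorems on non-asymptotic approximate message passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wei proved a master theorem that splits each iterate of approximate message passing (AMP) into a signal, a Gaussian part and a recursively controlled residual. They used it to follow AMP for $n/\mathrm{polylog}\,n$ steps. We derive the master theorem from one matrix identity and one Taylor expansion. We then give short proofs of their theorems on spectral initialization, $\mathbb Z_2$ synchronization and sparse PCA. For $\mathbb Z_2$ synchronization, our proof needs no numerical verification and removes the restriction $\lambda\le1.2$.

## 1. Introduction

Let $M=\lambda vv^\top+W$, where $\|v\|=1$ and $W$ is an $n\times n$ GOE matrix, with entry variance $1/n$ off the diagonal and $2/n$ on it. Write $\langle x\rangle=\frac1n\sum_i x_i$. AMP is the iteration
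$$x_{t+1}=Mm_t-b_tm_{t-1},\qquad m_t=\eta_t(x_t),\qquad b_t=\langle\eta_t'(x_t)\rangle. \tag{1}$$
The scalar function $\eta_t$ acts entrywise and may depend on $x_1,\dots,x_t$. Derivatives are set to $0$ where they do not exist.

### Previous work

State evolution for fixed $t$ goes back to Bolthausen [Bo] and Bayati and Montanari [BM]. It was extended to spectral initialization in [MV]. Rush and Venkataramanan [RV] reached $t=o(\log n/\log\log n)$.

Li and Wei [LW] reached $t=n/\mathrm{polylog}\,n$. Their approach was later applied to random initialization [LFW], regression [LW2] and phase retrieval [CSX]. Reeves [Re] gave a compact Gaussian coupling for general first-order methods, but his error bounds grow exponentially in $t$. I know of no earlier simplified proof of the theorems of [LW].

### What is new

We reprove all five theorems of [LW].

1. **The master theorem** (their Theorems 1 and 2; §§2–3 here). We read the residual off the matrix identity (2). This replaces their deflated matrices, their term-by-term expansion, their Lemmas 1–5 and the covering argument of their Lemma 8. The identity is due to Reeves, who applies it to a comparison process. We reprove it and apply it to the AMP trajectory itself. The Taylor step follows [LW].

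2. **Spectral initialization** (their Theorem 3; §4). One test vector replaces their Appendix C, which uses a Neumann series, two auxiliary AMP sequences, and cited estimates for the outlier eigenvalue and the resolvent.

3. **$\mathbb Z_2$ synchronization** (their Theorem 4; §5). The new idea is to contract only the part of the residual orthogonal to $v$. The contraction then follows from $4\tau\le(1+\tau)^2$, for every $\lambda>1$. The proof in [LW] assumes $\lambda\le1.2$ and checks three scalar facts by plotting them.

4. **Sparse PCA** (their Theorem 5; §6). Counting the coordinates above the threshold replaces their concentration theory for discontinuous functions.

### Conventions and tools

Throughout, $n$ is large, and "w.h.p." means with probability $1-O(n^{-11})$. Implied constants are absolute in §§2–3. Later they may depend on a fixed upper bound $\Lambda$ for $\lambda$ and on the constants in the hypotheses. Put
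$$\sigma_d=\sqrt{(d+\log n)/n}.$$

We quote only two standard facts.

**(F1)** [BLM, Theorems 3.20 and 5.6]. An $L$-Lipschitz function $R$ of a standard Gaussian vector satisfies $\operatorname{Var}R\le L^2$ and $\mathbb P(|R-\mathbb ER|>Lu)\le2e^{-u^2/2}$. So if $R\ge0$, then $|R-\sqrt{\mathbb ER^2}|\le L(1+u)$ with probability at least $1-2e^{-u^2/2}$.

**(F2)** [DS, Theorems II.11 and II.13]. A standard Gaussian $a\times b$ matrix has norm at most $\sqrt a+\sqrt b+u$, and the leading $d\times d$ block of $\sqrt n\,W$ has norm at most $2\sqrt d+u$. Each bound holds with probability at least $1-2e^{-u^2/4}$.

## 2. The coupling

Let $\omega$ be random data independent of $W$. Call orthonormal vectors $z_1,z_2,\dots$ *adapted* if each $z_k$ is a measurable function of $\omega,Wz_1,\dots,Wz_{k-1}$.

Let $H$ be a copy of $W$ independent of $(W,\omega)$, and let $H_d$ be its leading $d\times d$ block. Write $Z_d=[z_1,\dots,z_d]$ and $\Pi_d=I-Z_dZ_d^\top$.

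**Lemma 1** (after [Bo], [LW], [Re]). *For an adapted basis, the vectors*
$$\phi_k=\Pi_kWz_k+\tfrac12\big(z_k^\top Wz_k+H_{kk}\big)z_k+\sum_{j<k}H_{jk}z_j$$
*are i.i.d. $N(0,I/n)$, and $\phi_k$ is independent of $(\omega,Wz_1,\dots,Wz_{k-1})$. With $\Phi_d=[\phi_1,\dots,\phi_d]$,*
$$WZ_d=\Phi_d+Z_d\big(\Phi_d^\top Z_d-H_d\big)\qquad(d\le n). \tag{2}$$

*Proof.* The definition gives $z_j^\top\phi_k+z_k^\top\phi_j=z_j^\top Wz_k+H_{jk}$ for all $j,k$. It also gives $\Pi_d\phi_k=\Pi_dWz_k$ for $k\le d$. Together these are (2).

Let $\mathcal F_k$ be generated by $\omega,Wz_1,\dots,Wz_k$. Suppose that, given $\mathcal F_{k-1}$, the matrix $\Pi_{k-1}W\Pi_{k-1}$ is GOE on the range of $\Pi_{k-1}$, with the same entry variances as $W$. This is true for $k=1$.

Given $\mathcal F_{k-1}$, the vector $z_k$ is fixed, so by rotation invariance we may treat it as the first basis vector of that range. Hence
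$$z_k^\top Wz_k,\qquad \Pi_kWz_k,\qquad \Pi_kW\Pi_k$$
are conditionally independent, with laws $N(0,2/n)$, $N(0,\Pi_k/n)$ and GOE. The first two are all that $\mathcal F_k$ adds, since $z_j^\top Wz_k=z_k^\top Wz_j$ is already known for $j<k$. So the supposition passes to $k+1$.

It also follows that $\phi_k$ is $N(0,I/n)$ given $\mathcal F_{k-1}$ and $H_{k-1}$. These determine $\phi_1,\dots,\phi_{k-1}$, which proves independence. ∎

Let a subscript $J\subseteq[n]$ select rows. There are at most $n^j$ sets of size $j$. So (F2) and a union bound give, w.h.p., for all $d$ and $J$,
$$\|H_d\|\lesssim\sigma_d,\qquad \|(\Phi_d)_J\|\lesssim\min\Big\{1,\sqrt{(d+|J|\log n)/n}\Big\}. \tag{3}$$

## 3. The master theorem

We allow the initialization to use $d_0$ adapted vectors. That is, $x_1$ and $m_0$ are functions of $\omega,Wz_1,\dots,Wz_{d_0}$, and $m_0\in\operatorname{span}(z_1,\dots,z_{d_0})$. Theorems 1 and 2 of [LW] are the case $d_0=0$, where $x_1$ is independent of $W$ and $m_0=0$.

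Obtain $z_{d_0+t}$ from $m_t$ by Gram–Schmidt. If a vector already lies in the current span, use instead the first coordinate vector outside that span. By induction, $x_t$ and $m_t$ are functions of $\omega,Wz_1,\dots,Wz_{d_0+t-1}$, so the basis is adapted.

Put $\beta_t=Z_{d_0+t}^\top m_t$, so that $\|\beta_t\|=\|m_t\|$. Put $\alpha_{t+1}=\lambda v^\top m_t$ for $t\ge1$, and choose any $\alpha_1$. Define the residual $\xi_t$ by
$$x_{t+1}=\alpha_{t+1}v+\Phi_{d_0+t}\beta_t+\xi_t\qquad(t\ge0). \tag{4}$$

The deviations from state evolution are
$$\Delta_{\alpha,t}=\alpha_{t+1}/\lambda-\mathbb E_g\,v^\top\eta_t(\bar y),\qquad \Delta_{\beta,t}=\|\beta_t\|^2-\mathbb E_g\|\eta_t(\bar y)\|^2,$$
where $\bar y=\alpha_tv+\|\beta_{t-1}\|g/\sqrt n$ and $\mathbb E_g$ integrates only over $g\sim N(0,I_n)$.

**Theorem 1.** *W.h.p. the following holds for all $1\le t\le n-d_0$. Write $d=d_0+t$, $\eta=\eta_t$, $\xi=\xi_{t-1}$ and $y=x_t-\xi$.*

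**(a)** *There is a unit vector $\mu\in\mathbb R^{d-1}$ (empty if $d=1$) such that*
$$\|\xi_t\|=\mathcal S(x_t)+O(\sigma_d\|\beta_t\|),$$
*where*
$$\mathcal S(x)=u^\top\eta(x)-c\langle\eta'(x)\rangle,\qquad u=\Phi_{d-1}\mu,\qquad c=\mu^\top\beta_{t-1}.$$

**(b)** *Suppose $\eta$ is continuous, and three times differentiable off a finite set $\mathcal M$, with $|\eta'|\le\rho$, $|\eta''|\le\rho_1$ and $|\eta'''|\le\rho_2$. For $m\in\mathcal M$, let*
$$\theta(m)=\sup\Big\{\theta:\sum_j|y_j-m|^2\,\mathbf 1\{|y_j-m|\le\theta\}\le\|\xi\|^2\Big\}.$$
*Suppose, with $\circ$ the entrywise product, that*
$$
\begin{gathered}
|\mathcal S(y)|\le A_t,\qquad |v^\top\eta(y)-\mathbb E_gv^\top\eta(\bar y)|\le B_t,\qquad \big|\|\eta(y)\|^2-\mathbb E_g\|\eta(\bar y)\|^2\big|\le C_t,\\
\big\|u\circ\eta'(y)-\tfrac cn\eta''(y)\big\|^2\le\kappa_t^2+D_t,\qquad \sum_{m\in\mathcal M}\#\{j:|y_j-m|\le\theta(m)\}\le E_t,\\
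\|\eta(y)\circ\eta'(y)\|\le F_t,\qquad\|\eta(y)\|_\infty\le G_t.
\end{gathered}
$$
*Then*
$$
\begin{aligned}
|\Delta_{\alpha,t}|&\le B_t+\rho\|\xi\|,\\
|\Delta_{\beta,t}|&\lesssim C_t+\big(F_t+\rho_1G_t\|\xi\|+\rho\sqrt{E_t}\,G_t+\rho^2\|\xi\|\big)\|\xi\|,\\
\|\xi_t\|&\le\sqrt{\kappa_t^2+D_t}\,\|\xi\|+A_t+O\Big(\sigma_d\|\beta_t\|+\big[\rho_1\sigma_d+\tfrac{\rho_2\|\beta_{t-1}\|}n\big]\|\xi\|^2\\
&\qquad+\rho\min\Big\{1,\sqrt{\tfrac{d+E_t\log n}n}\Big\}\|\xi\|+\tfrac{(\rho+\rho_1\|\xi\|_\infty)E_t\|\beta_{t-1}\|}n\Big).
\end{aligned}
$$

*Proof of (a).* Multiply (2) by $\beta_t$ and substitute into (1). This gives
$$\xi_t=Z_{d-1}r_t+(\phi_d^\top m_t)z_d-Z_dH_d\beta_t,\qquad r_t:=\Phi_{d-1}^\top m_t-b_t\beta_{t-1}.$$
Since $\phi_d$ is independent of $m_t$, w.h.p. $|\phi_d^\top m_t|\lesssim\sigma_d\|m_t\|$ for all $t$. By (3),
$$\|\xi_t-Z_{d-1}r_t\|\lesssim\sigma_d\|\beta_t\|. \tag{5}$$
Choose $\mu$ with $\mu^\top r_t=\|r_t\|$. Since $\mu^\top r_t=\mathcal S(x_t)$, this proves (a).

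*Proof of (b).* Let $J_m=\{j:|y_j-m|\le|\xi_j|\}$ and $J=\bigcup_mJ_m$. We first check that
$$|J_m|\le\#\{j:|y_j-m|\le\theta(m)\},$$
so that $|J|\le E_t$. This is clear if $\theta(m)=\infty$. Otherwise, the set on the right consists of the indices with the smallest values of $|y_j-m|^2$, and by right-continuity these values sum to more than $\|\xi\|^2$. The values indexed by $J_m$ sum to at most $\|\xi\|^2$, so there are fewer of them.

Write
$$\eta(x_t)=\eta(y)+\eta'(y)\circ\xi+R,\qquad \eta'(x_t)=\eta'(y)+\eta''(y)\circ\xi+R'.$$
For $j\notin J$, the segment from $y_j$ to $x_{t,j}$ avoids $\mathcal M$, so Taylor's theorem applies. For $j\in J$, bound each term separately. This gives
$$|R_j|\le\rho_1\xi_j^2+2\rho|\xi_j|\mathbf 1_{j\in J},\qquad |R_j'|\le\rho_2\xi_j^2+(2\rho+\rho_1|\xi_j|)\mathbf 1_{j\in J}.$$
Now
$$\mathcal S(x_t)=\mathcal S(y)+\big(u\circ\eta'(y)-\tfrac cn\eta''(y)\big)^\top\xi+u^\top R-c\langle R'\rangle.$$
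The first two terms sum to at most $A_t+\sqrt{\kappa_t^2+D_t}\,\|\xi\|$. The last two sum to at most
$$\rho_1\|u\|_\infty\|\xi\|^2+2\rho\|u_J\|\|\xi\|+\tfrac{\|\beta_{t-1}\|}n\Big(\rho_2\|\xi\|^2+(2\rho+\rho_1\|\xi\|_\infty)E_t\Big).$$
Bounding $\|u\|_\infty$ and $\|u_J\|$ by (3) proves the estimate for $\|\xi_t\|$.

Finally, $\|\eta(x_t)-\eta(y)\|\le\rho\|\xi\|$. This bounds $\Delta_{\alpha,t}$. It also gives
$$\big|\|\eta(x_t)\|^2-\|\eta(y)\|^2\big|\le2F_t\|\xi\|+2G_t\|R\|_1+\rho^2\|\xi\|^2.$$
Since $\|R\|_1\le\rho_1\|\xi\|^2+2\rho\sqrt{E_t}\|\xi\|$, this bounds $\Delta_{\beta,t}$. ∎

**Comparison with [LW].** Take $d_0=0$ and note that $\sigma_t\lesssim\sqrt{t\log n/n}$. Part (a) gives their Theorem 1, whose three main terms add up to $\mathcal S(x_t)$. Part (b) gives their Theorem 2. Its hypotheses are their Assumptions 1 and 2, needed only at the realized parameters. Their formula for $\kappa_t$ plays no role in the proof.

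One factor needs comment. Their Theorem 2 prints $\sqrt{(E_t+t\log n)/n}$, while their proof (Lemma 4) gives $\sqrt{(E_t+t)\log n/n}$. Our minimum is always at most the second expression. It is also at most the first under their Assumption 2 as printed. There one $E_t$ must serve every $\xi\in\mathbb R^n$. This forces $E_t\ge n$ unless $\mathcal M=\emptyset$, in which case we may take $E_t=0$.

## 4. Spectral initialization

In §§4–5, let $1<\lambda\le\Lambda$ and put
$$\epsilon=\lambda-1,\qquad \zeta=\sqrt{\log n/n},\qquad s=\lceil C_0\epsilon^{-2}\log n\rceil,\qquad d_0=2s+1,$$
where $C_0$ is a large constant. Let $\hat x=M^s\tilde v/\|M^s\tilde v\|$, where $\tilde v$ is uniform on the sphere and independent of $W$. Let $a_*=\pm\sqrt{1-\lambda^{-2}}$ have the sign of $v^\top\hat x$. Li and Wei normalize this sign to be $+$.

**Theorem 2.** *Suppose $\epsilon\ge C(\log n/n)^{1/5}$ with $C$ large. There are adapted $z_1,\dots,z_{d_0}$ whose span contains $\hat x$ such that, w.h.p.,*
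$$\big\|\hat x-a_*v-\lambda^{-1}\Phi_{d_0}Z_{d_0}^\top\hat x\big\|+|v^\top\hat x-a_*|\lesssim\zeta/\epsilon^2.$$

The proof uses Trotter's tridiagonal model [Tr]. Its use for spiked matrices is well known; see [BV] and [HV].

*Proof.* Put $z_1=v$. For $k<s$, put $z_{k+1}=\Pi_kWz_k/\ell_k$, where $\ell_k=\|\Pi_kWz_k\|$. Then append $\tilde v,M\tilde v,\dots,M^s\tilde v$ by Gram–Schmidt. These $2s+1$ vectors are adapted.

With $z_0=0$ and $a_k=z_k^\top Wz_k$, the symmetry of $W$ gives
$$Wz_k=\ell_{k-1}z_{k-1}+a_kz_k+\ell_kz_{k+1}\qquad(k<s).$$
By the proof of Lemma 1, $a_k\sim N(0,2/n)$ and $n\ell_k^2\sim\chi^2_{n-k}$. Since $s/n\le\zeta$, (F1) shows that w.h.p. $|a_k|+|\ell_k-1|+|H_{kk}|\lesssim\zeta$ for all $k<s$.

Consider the test vector
$$w=\sum_{k<s}w_kz_k,\qquad w_k=\sqrt{1-\lambda^{-2}}\;\lambda^{1-k}.$$
As $\lambda^{-s}\le1/n$, we have $\|w\|=1+O(1/n)$. Put $\nu=\lambda+1/\lambda=2+\epsilon^2/\lambda$. The relations $w_{k-1}+w_{k+1}=\nu w_k$ and $\lambda w_1+w_2=\nu w_1$ give
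$$\|Mw-\nu w\|\lesssim\zeta.$$

By interlacing and (F2), every eigenvalue of $M$ except the largest has modulus at most $\|W\|\le2+O(\zeta)$. Also $\zeta=o(\epsilon^2)$. Hence $w$ is within $O(\zeta/\epsilon^2)$ of a unit top eigenvector, and the top eigenvalue is $\nu+O(\zeta)$.

All other eigenvalues are therefore smaller in modulus by a factor $1-c_1\epsilon^2$, for a constant $c_1>0$. W.h.p. $\tilde v$ has overlap at least $n^{-12}$ in modulus with the top eigenvector. So for large $C_0$, we get $\|\hat x\mp w\|\lesssim\zeta/\epsilon^2$ for one choice of sign. Since $v^\top w=w_1\gtrsim\sqrt\epsilon$ exceeds this error, that choice agrees with the sign of $a_*$. This proves the bound on $v^\top\hat x$.

Next, the definition of $\phi_k$ gives
$$\sum_{k<s}w_k(\phi_k-z_{k+1})=\sum_{j<s}\Big(\sum_{j<k<s}H_{jk}w_k\Big)z_j+O(\zeta).$$
The inner sums are independent centered Gaussians of variance at most $1/n$. So w.h.p. the right side has norm $O(\sigma_s)=O(\zeta/\epsilon)$. Thus
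$$w=w_1v+\lambda^{-1}\sum_{k<s}w_kz_{k+1}+O(1/n)=w_1v+\lambda^{-1}\Phi_{d_0}Z_{d_0}^\top w+O(\zeta/\epsilon).$$
Replace $\pm w$ by $\hat x$, using $\|\Phi_{d_0}\|\lesssim1$. ∎

**Comparison with [LW].** Take $x_1=\hat x$, $m_0=\hat x/\lambda$ and $\alpha_1=a_*$. Then $\|\xi_0\|\lesssim\sqrt{\log n/(\epsilon^4n)}$, and Theorem 1 controls all later steps. This gives their Theorem 3 and Corollary 1. They assume $\epsilon\gtrsim(\log n/n)^{1/9}$ and obtain $\|\xi_0\|\lesssim\sqrt{\log^7n/(\epsilon^9n)}$.

Their Theorem 3 prints the additive error as $\sqrt{t\log n/n}\,\|\beta_t\|$. Their proof gives, and their Appendix D uses, $t+s$ in place of $t$. Our error $\sigma_{d_0+t}\|\beta_t\|$ is within that bound. It is also within the printed one whenever $t\gtrsim\epsilon^{-2}$, and hence for all $t\ge1$ when $\lambda$ is fixed.

## 5. $\mathbb Z_2$ synchronization

Let $v\in\{\pm n^{-1/2}\}^n$, $m_0=\hat x$ and $x_1=\lambda\hat x$. Use the denoisers
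$$\eta_t(x)=\frac{\tanh(\pi_tx)}{\|\tanh(\pi_tx_t)\|},\qquad\pi_t=\sqrt{n(\|x_t\|^2-1)}.$$
Set $\eta_t=0$ if $\|x_t\|\le1$; the proof shows that w.h.p. this does not occur in the range considered.

The denoisers are odd, so negating $\hat x$ negates all iterates. We may therefore assume $v^\top\hat x\ge0$, as in [LW]. Conjugating by a diagonal sign matrix, we may also assume $v=\mathbf 1/\sqrt n$.

Take $\alpha_1=\sqrt{\lambda^2-1}$. State evolution is
$$\tau_1=\lambda^2-1,\qquad\tau_{t+1}=\lambda^2h(\tau_t),\qquad h(\tau)=\mathbb E\tanh V,\quad V\sim N(\tau,\tau).$$

**Theorem 3.** *Let $\delta_t=\sqrt{(d_0+t)\log n/n}$. W.h.p., for all $t\ge0$ with $\delta_t\le\epsilon^4/\log n$, the decomposition (4) satisfies*
$$\|\beta_t\|=1,\qquad\|\xi_t\|\lesssim\delta_t/\epsilon,\qquad\alpha_{t+1}^2=\big(1+O(\delta_t/\epsilon^3)\big)\tau_{t+1}.$$

**Comparison with [LW].** Their Theorem 4 assumes $n^{-1/16}\log n<\epsilon\le0.2$ and $t=o(n\epsilon^{10}/\log^7n)$. We have
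$$\delta_t\lesssim\sqrt{t\log n/n}+\log n/(\epsilon\sqrt n),$$
so their assumptions give $\delta_t\lesssim\epsilon^5/\log^3n$, and Theorem 3 applies. Our two error terms are bounded by theirs, which are
$$\sqrt{\tfrac{t\log n}{\epsilon^3n}}+\sqrt{\tfrac{\log^7n}{\epsilon^9n}}\qquad\text{and}\qquad\sqrt{\tfrac{t\log n}{\epsilon^8n}}+\sqrt{\tfrac{\log^7n}{\epsilon^{14}n}}.$$

### 5.1 A scalar inequality

Write $T=\tanh V$, $S=1-T^2$ and $q(\tau)=\mathbb E[T^2S^2]$. The first assertions of the next lemma are standard; compare [DAM].

**Lemma 2.** *We have $h=\mathbb ET^2\ge\tau/(1+\tau)$ and $h'=\mathbb ES^2$. There is $c_1>0$ such that, for $0<\tau\le4\Lambda^2$,*
$$\frac\tau h\Big(h'+\frac{4\tau q}{1+\tau}\Big)\le1-c_1\tau. \tag{6}$$

*Proof.* The density of $V$ is $e^x$ times an even function. So $\mathbb EF(V)=\mathbb E[TF(V)]$ for odd $F$. This gives $h=\mathbb ET^2$ and $\tau=\mathbb E[VT]$. Cauchy–Schwarz then gives $\tau^2\le(\tau+\tau^2)h$.

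For even $F$,
$$\tfrac d{d\tau}\mathbb EF(V)=\mathbb E[F'+F''/2]=\mathbb E[TF'+F''/2].$$
Taking $F=T^2$ and then $F=S^2$ gives $h'=\mathbb ES^2$ and $h''=6q-2h'$.

Gaussian integration by parts gives $\mathbb E[VF]=\tau\mathbb E[F+F']$. Apply this to the odd function $F=TS^2$ and use $VT\ge T^2$:
$$q\le\mathbb E[VTS^2]=\tau(h'-4q).$$
Therefore
$$\frac q{h'}\le\frac\tau{1+4\tau},\qquad-\frac{h''}{h'}\ge k(\tau):=\frac{2+2\tau}{1+4\tau}.$$

The function $k$ is decreasing, so $h'(x)\ge h'(\tau)e^{k(\tau)(\tau-x)}$ for $0<x\le\tau$. Integrate over $x$, and put $y=\tau k(\tau)/2=\tau(1+\tau)/(1+4\tau)$. We get
$$\frac h{\tau h'}\ge\frac{e^{2y}-1}{2y}\ge1+y+\tfrac23y^2.$$
Hence the left side of (6) is at most
$$\frac{1+\frac{4\tau}{(1+\tau)^2}\,y}{1+y+\frac23y^2}.$$
The denominator is bounded. It exceeds the numerator by $y\big[(\frac{1-\tau}{1+\tau})^2+\frac23y\big]$, which is $\gtrsim\tau$ because $y\ge\tau/4$. ∎

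The bounds $\tau/(1+\tau)\le h\le1$ imply, by induction,
$$\lambda^2-1\le\tau_t\le\lambda^2. \tag{7}$$

### 5.2 One concentration estimate

Fix a horizon $t_*$ with $\delta:=\delta_{t_*}\le\epsilon^4/\log n$. Put $d=d_0+t_*$, and pad shorter coefficient vectors with zeros.

The rows $g_1,\dots,g_n$ of $\sqrt n\,\Phi_d$ are i.i.d. $N(0,I_d)$. Identify a function $F$ of $g\in\mathbb R^d$ with the vector $(F(g_i))_{i\le n}$. Thus $\langle F\rangle$ is its empirical mean, and $\mathbb EF$ is its Gaussian mean. Put $\|F\|_n=\langle F^2\rangle^{1/2}$.

For parameters $\|\mu\|\le1$, $\|\beta\|=1$ and $0<a,p\le2\Lambda$, define
$$U=\mu^\top g,\qquad Y=a+\beta^\top g,\qquad c=\mu^\top\beta,\qquad f(x)=\frac{\tanh(px)}p=\int_0^x\operatorname{sech}^2(pu)\,du.$$
The derivatives $f',f'',f'''$ are $O(1)$. The $p$-derivatives of $f,f',f''$ are $O(1+x^2)$. Let $L=\sqrt{2\log n}$.

**Lemma 3.** *With probability $1-O(n^{-12})$, the following hold for all parameters.*

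(i) *$\langle F_1F_2\rangle=\mathbb E[F_1F_2]+O(\delta)$ for $F_1,F_2\in\{1,U,Y,f(Y),f'(Y)\}$.*

(ii) *For every $X=Y+e$ with $e\in\mathbb R^n$ and $\|e\|_n\le1$,*
$$\langle Uf(X)-cf'(X)\rangle\le\Big(\sqrt{\mathbb Ef'(Y)^2+c^2\,\mathbb Ef''(Y)^2}+O(L\delta+L\|e\|_n)\Big)\|e\|_n+O(\delta).$$

*Proof.* If $F$ is $\ell$-Lipschitz, then $\|F\|_n$ is an $\ell/\sqrt n$-Lipschitz function of $(g_i)$, with mean square $\mathbb EF^2$. By (F1), for any fixed $C$,
$$\|F\|_n=\sqrt{\mathbb EF^2}+O(\ell\delta) \tag{8}$$
with probability $1-O(n^{-Cd})$.

Let $\bar U$ be $U$ clipped to $[-L,L]$. We apply (8) with $\ell=O(1)$ to $U-\bar U$ and to the functions $F_1\pm F_2$. We apply it with $\ell=O(L)$ to
$$Q=\bar Uf'(Y)-cf''(Y).$$
These functions are $O(L(1+\|g\|^2))$-Lipschitz in the parameters. Also $\max_i\|g_i\|^2\lesssim n$, except with exponentially small probability. So a union bound over an $n^{-3}$-net, of size $n^{O(d)}$, makes (8) uniform in the parameters. Polarization gives (i).

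For (ii), Taylor's theorem gives
$$\langle Uf(X)-cf'(X)\rangle=\langle Uf(Y)-cf'(Y)\rangle+\langle Qe\rangle+O\big(\|U-\bar U\|_n\|e\|_n+L\|e\|_n^2\big).$$
The first term is $O(\delta)$, by (i) and Stein's identity $\mathbb E[Uf(Y)]=c\,\mathbb Ef'(Y)$. Since $\mathbb E(U-\bar U)^2\le e^{-L^2/2}=1/n$, (8) gives $\|U-\bar U\|_n\lesssim\delta$ and
$$\|Q\|_n\le\sqrt{\mathbb E\big(Uf'(Y)-cf''(Y)\big)^2}+O(L\delta).$$
Integration by parts gives $\mathbb E[U^2f'^2]=\|\mu\|^2\,\mathbb Ef'^2+2c\,\mathbb E[Uf'f'']$. So the expectation under the root equals $\|\mu\|^2\,\mathbb Ef'^2+c^2\,\mathbb Ef''^2$. Cauchy–Schwarz for $\langle Qe\rangle$ finishes the proof. ∎

### 5.3 Proof of Theorem 3

The condition on $\delta$ implies the hypothesis of Theorem 2. Work on the events of (5), Theorem 2 and Lemma 3. A union bound makes Lemma 3 hold for all of the at most $n$ horizons.

Let $P=I-vv^\top$, and let $K$ be a large constant. We prove by induction on $t\le t_*+1$ that $\alpha_t>0$ and
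$$\|P\xi_{t-1}\|\le\frac{K\delta}\epsilon,\qquad\|\xi_{t-1}\|\le\frac{K^2\delta}\epsilon,\qquad\Big|\log\frac{\alpha_t^2}{\tau_t}\Big|\le\frac{K^3\delta}{\epsilon^3}. \tag{9}$$
The case $t=t_*+1$ is the theorem. Implied constants below do not depend on $K$. For fixed $K$, all three bounds in (9) are $o(\epsilon)$, and so is $LK\delta/\epsilon$.

For $t=1$, (9) follows from Theorem 2, since $\zeta/\epsilon\lesssim\delta$. That theorem also gives $\lambda v^\top m_0=\alpha_1+o(\epsilon)$. Now assume (9) for some $t\le t_*$.

**Parameters.** Absorb the component of $\xi_{t-1}$ along $v$ into the mean of $Y$. That is, put $X=\sqrt n\,x_t=Y+e$, with
$$\beta=\beta_{t-1},\qquad a=\alpha_t+v^\top\xi_{t-1},\qquad e=\sqrt n\,P\xi_{t-1},\qquad p=\pi_t/\sqrt n.$$
Then $\|e\|_n=\|P\xi_{t-1}\|$. Lemma 3(i) gives $\|X\|_n^2-1=\alpha_t^2+O(K^2\delta/\epsilon)$. By (7) and (9), $\alpha_t^2\gtrsim\epsilon$. So $p$ is well defined, and
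$$|a-\alpha_t|+|p-\alpha_t|\lesssim K^2\delta/\epsilon^{3/2}=o(\epsilon).$$
With $N=\|f(X)\|_n$, we have $m_t=f(X)/(\sqrt nN)$ and $b_t=\langle f'(X)\rangle/N$.

The following Gaussian means are $O(1)$-Lipschitz in $(a,p)$. At $a=p=\sqrt\tau$, their values are
$$\mathbb Ef(Y)=\frac h{\sqrt\tau},\qquad\mathbb Ef(Y)^2=\frac h\tau\gtrsim1,\qquad\mathbb Ef'(Y)^2=h',\qquad\mathbb Ef''(Y)^2=4\tau q. \tag{10}$$
By Lemma 3(i), $\langle f(X)\rangle$ and $N^2$ are within $O(K\delta/\epsilon)$ of $\mathbb Ef(Y)$ and $\mathbb Ef(Y)^2$.

**Signal.** Using (10) at $\tau=\alpha_t^2$,
$$\alpha_{t+1}=\lambda\langle f(X)\rangle/N=\lambda\sqrt{h(\alpha_t^2)}+O(K^2\delta/\epsilon^{3/2}).$$
The main term is $\gtrsim\sqrt\epsilon$, so $\alpha_{t+1}>0$. By (6), $d\log h/d\log\tau=\tau h'/h$ lies in $[0,1-c_1\tau]$. Hence, for a constant $c_2>0$,
$$\Big|\log\frac{\alpha_{t+1}^2}{\tau_{t+1}}\Big|\le(1-c_2\epsilon)\Big|\log\frac{\alpha_t^2}{\tau_t}\Big|+O(K^2\delta/\epsilon^2).$$
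For large $K$, this gives the third bound in (9) at $t+1$.

**Residual.** For a unit vector $w$, take $\mu=Z_{d_0+t-1}^\top w$. Then $c=w^\top m_{t-1}$, and (5) gives
$$w^\top\xi_t=\mu^\top r_t+O(\delta)=\langle Uf(X)-cf'(X)\rangle/N+O(\delta).$$
Apply Lemma 3(ii) and maximize over $w$. This gives $\|\xi_t\|\lesssim K\delta/\epsilon$, which is the second bound in (9) for large $K$.

Now restrict to $w\perp v$. The unit vector $m_{t-1}$ has a known component along $v$, so by (9) and (7),
$$c^2\le1-(v^\top m_{t-1})^2=1-\frac{\tau_t}{\lambda^2}+o(\epsilon)\le\frac1{1+\tau_t}+o(\epsilon).$$
Using (10) at $\tau=\tau_t$, and then (6),
$$\frac{\mathbb Ef'(Y)^2+c^2\,\mathbb Ef''(Y)^2}{N^2}\le\frac\tau h\Big(h'+\frac{4\tau q}{1+\tau}\Big)+o(\epsilon)\le1-c_1\epsilon.$$
Apply Lemma 3(ii) and maximize over $w\perp v$. For a constant $c_3>0$,
$$\|P\xi_t\|\le(1-c_3\epsilon)\|P\xi_{t-1}\|+O(\delta).$$
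For large $K$, this gives the first bound in (9) at $t+1$. ∎

## 6. Sparse PCA

Let $v$ have support $I$ of size $k$, let $\lambda>0$, and take $d_0=0$. Let
$$\mathrm{ST}_t(x)=\operatorname{sign}(x)(|x|-\vartheta_t)_+,\qquad\eta_t=\gamma_t\mathrm{ST}_t,\qquad\gamma_t=1/\|\mathrm{ST}_t(x_t)\|.$$
The thresholds satisfy $C_1\zeta\le\vartheta_t\lesssim\zeta$, where $\zeta=\sqrt{\log n/n}$ and $C_1$ is a large absolute constant. State evolution is
$$\alpha^\star_{t+1}=\frac{\lambda\,\mathbb E_g\,v^\top\mathrm{ST}_t(\alpha_t^\star v+g/\sqrt n)}{\sqrt{\mathbb E_g\|\mathrm{ST}_t(\alpha_t^\star v+g/\sqrt n)\|^2}}.$$

**Theorem 4.** *Suppose $\alpha_2,\alpha_2^\star\ge c_0\lambda$ for a constant $0<c_0\le\frac12$. Put $\bar\sigma_t=\sqrt{(k\log n+t)/n}$. There is a constant $c_*>0$ such that, w.h.p., for all $t\ge1$ with $\bar\sigma_t\le c_*\lambda$, we have $\|\xi_t\|\lesssim\sigma_{k+t}$. If also $t\ge2$, then*
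$$\lambda|\Delta_{\alpha,t}|\lesssim\sigma_{k+t},\qquad|\alpha_{t+1}-\alpha_{t+1}^\star|\lesssim\bar\sigma_t.$$

This gives Theorem 5 of [LW], with $t+\log n$ in place of $t\log^3n$. Their proof also takes $C_1$ large and $c_*$ small.

*Proof.* Write $\sigma=\sigma_{k+t}$. By (F2), w.h.p.
$$\|(\Phi_t)_{I\cup J}\|\le C\big(\sigma+\zeta\sqrt{|J|}\big)\qquad\text{for all }t,J.$$
Enlarge $C$ to cover the constant in (5). Put $K=3C+1$, and assume $C_1\ge2C+K$.

We show by induction that $\|\xi_t\|\le K\sigma$ and $\alpha_{t+1}\ge c_0\lambda$. For $t=1$ this holds by (5), as $r_1$ is empty.

For $t\ge2$, let $J=\{j\notin I:|x_{t,j}|>\vartheta_t\}$. By (4),
$$C_1\zeta\sqrt{|J|}\le\|(x_t)_J\|\le(C+K)\sigma+C\zeta\sqrt{|J|}.$$
So $\zeta\sqrt{|J|}\le\sigma$, and therefore
$$\|(\Phi_t)_{I\cup J}\|\le2C\sigma,\qquad\|(x_t-\alpha_tv)_{I\cup J}\|\le(2C+K)\sigma.$$
It follows that $\|\mathrm{ST}_t(x_t)-\alpha_tv\|\le(2C+K)\sigma+\vartheta_t\sqrt k\lesssim\bar\sigma_t$. For small $c_*$, this yields
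$$\gamma_t\lesssim1/\lambda,\qquad\alpha_{t+1}=\lambda+O(\bar\sigma_t)\ge c_0\lambda,\qquad0\le b_t\le\gamma_t(k+|J|)/n\le\sigma.$$
The unit vector $m_t$ is supported on $I\cup J$, so $\|r_t\|\le2C\sigma+\sigma$. Then (5) gives $\|\xi_t\|\le K\sigma$, which closes the induction.

Since $\mathrm{ST}_t$ is 1-Lipschitz,
$$|\Delta_{\alpha,t}|\le\gamma_t\big(\|(x_t-\alpha_tv)_I\|+\sqrt{k/n}\big)\lesssim\sigma/\lambda.$$
Finally, for every $\alpha$,
$$\mathbb E_g\|\mathrm{ST}_t(\alpha v+g/\sqrt n)-\alpha v\|^2\le2k(\vartheta_t^2+1/n)+e^{-n\vartheta_t^2/2}\lesssim\bar\sigma_t^2.$$
So $\alpha_t^\star\ge c_0\lambda$ implies $\alpha_{t+1}^\star=\lambda+O(\bar\sigma_t)\ge c_0\lambda$. By induction this holds for all $t\ge2$ in the stated range, which gives the last claim. ∎
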